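\documentclass[11pt, reqno, oneside]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\GL}{\mathrm{GL}^+}
\newcommand{\Hl}{H^{\mathrm{lc}}}
\newcommand{\Hh}{\widehat{H}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title[Quasiconformal mappings and the distortion of their limits]{Quasiconformal mappings and\\ the linear distortion of their limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
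We determine how much the distortion number $H_f$ from the metric definition of quasiconformality can grow under locally uniform convergence. In $\R^3$ we compute the relaxation of $H_f$ explicitly and obtain the best bound for limits of mappings with $H_f\le M$. In every dimension $n\ge 3$ we find the relaxation up to a constant factor, and show that the best bound is asymptotic to $n^{-2}((n-1)M)^{2-2/n}$ as $M\to\infty$.
\end{abstract}

\maketitle

\section{Introduction}

Let $f\colon\Om\to\R^n$ be a sense-preserving embedding of a domain $\Om\subset\R^n$. According to the metric definition, $f$ is quasiconformal when the linear distortion
\[
H_f(x):=\limsup_{r\to 0}\frac{\max_{|y-x|=r}|f(y)-f(x)|}{\min_{|y-x|=r}|f(y)-f(x)|}
\]
is bounded in $\Om$. In this case $H_f(x)=H(Df(x))$ for a.e. $x$, where $H(A):=\lambda_1/\lambda_n$ for a matrix $A$ with singular values $\lambda_1\ge\dots\ge\lambda_n>0$. We put $H(f):=\esssup_{\Om}H_f$.

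Lahti \cite{La} has related the linear distortion to the rank of the derivative of a BV mapping: once thin sets are discarded, the distortion is finite, up to a $|Df|$-null set, exactly where the derivative has full rank. Thus concentrations of rank one show up as infinite distortion. Oscillations of rank one have the opposite effect, for they can conceal distortion. Iwaniec \cite{Iw} used them to prove that $H(f)$, unlike the analytic dilatations, is not lower semicontinuous when $n\ge3$. So the class of mappings given by a fixed constant in the metric definition is not closed, and one would like to know its closure. The first question is the size of
\[
H^*(n,M):=\sup H(f),
\]
where $f$ runs over the nonconstant locally uniform limits of quasiconformal mappings $f_j\colon \Om\to\R^n$ with $H(f_j)\le M$.

Gehring and Iwaniec \cite{GI} proved the upper bound
\[
H^*(n,M)\le \Big(\frac{M+M^{n-1}}{2}\Big)^{2/n}.
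\]
Hashemi and Martin \cite{HM1,HM2} showed that semicontinuity fails at every affine mapping of $\R^3$ with distinct singular values, and that the ratio $H(f)/M$ can come arbitrarily close to $\sqrt2$. They also gave numerical evidence that $\sqrt 2$ is optimal, at least for $n=3$. These results leave open even the order of growth of $H^*(n,M)$.

We find the exact value for $n=3$ and the exact asymptotics for all $n$. Let
\[
\varphi(M):=\max_{s>0}\frac{(Ms-1)(1-s^2)}{1+Ms^3},\quad M\ge1 .
\]

\begin{theorem}\label{thm:bound}
For every $M\ge1$, the number $H^*=H^*(3,M)\ge 1$ is determined by
\begin{equation}\label{eq:exact}
\sqrt{H^*}+\frac{1}{\sqrt{H^*}}=2+\varphi(M).
\end{equation}
For every $n\ge3$ we have
\begin{equation}\label{eq:asymptotic}
\lim_{M\to\infty}\frac{H^*(n,M)}{M^{2-2/n}}=\frac{(n-1)^{2-2/n}}{n^2}.
\end{equation}
\end{theorem}

In particular, the ratio $H(f)/M$ is not bounded by $\sqrt2$ or by any other constant. For instance, the choice $s=1/6$ gives $\varphi(108)>11$, and so $H^*(3,108)>166$.

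Formula \eqref{eq:exact} comes from a description of the limits themselves. For a $3\times 3$ matrix $A$ with positive determinant, define
\begin{equation}\label{eq:kappa}
\kappa(A):=\max_{s>0}\frac{(s\lambda_1-1)(1+s\lambda_2)(1-s\lambda_3)}{1+s^3\lambda_1\lambda_2\lambda_3}
\quad\textrm{and}\quad
\Hh(A):=\varphi^{-1}(\kappa(A));
\end{equation}
by Lemma \ref{lem:phi}, $\varphi$ is an increasing bijection of $[1,\infty)$ onto $[0,\infty)$. Given a measurable function $M\colon\Om\to[1,\infty)$, we say that a quasiconformal mapping $f\colon\Om\to\R^n$ is \emph{$M$-approximable} if it is a locally uniform limit of quasiconformal mappings $f_j\colon\Om\to\R^n$ such that
\[
\sup_j H(f_j)<\infty\quad\textrm{and}\quad (H_{f_j}-M)_+\to0\ \textrm{ locally in measure}.
\]
The limits in the definition of $H^*(n,M)$ are of this kind.

\begin{theorem}\label{thm:three}
A quasiconformal mapping $f\colon\Om\to\R^3$ is $M$-approximable if and only if $\Hh(Df)\le M$ a.e. If this holds with a constant $M$ and $f$ is a $C^1$ diffeomorphism, then the $f_j$ can be chosen with $\limsup_j H(f_j)\le M$. If $f$ is linear, they can moreover be taken to be $C^\infty$ diffeomorphisms.
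\end{theorem}

In any dimension the relaxation is comparable to the quantity
\[
G(A):=\max_{1\le k<n}\Big(\prod_{i\le k<l}\frac{\lambda_i}{\lambda_l}\Big)^{\frac{1}{k(n-k)}}.
\]

\begin{theorem}\label{thm:all}
Let $f\colon\Om\to\R^n$ be quasiconformal, $n\ge3$. If $f$ is $M$-approximable, then $G(Df)\le M$ a.e. Conversely, if $G(Df)\le M$ a.e., then $f$ is $C_nM$-approximable, where $C_n$ depends only on $n$. If also $M$ is constant and $f$ is a $C^1$ diffeomorphism, then the $f_j$ can be chosen with $\limsup_j H(f_j)\le C_nM$.
\end{theorem}

For $n\ge4$ we do not obtain the exact value of $H^*(n,M)$ at a fixed $M$.

As in \cite{GI}, the upper bounds rest on the weak continuity of minors, and as in \cite{Iw,HM1,HM2}, the examples are built from rank-one oscillations. What is new in $\R^3$ is an inequality between minors (Lemma \ref{lem:inequality}) together with a family of rank-one segments that matches it at every matrix (Lemma \ref{lem:segment}). The segments come from the classical interlacing of eigenvalues; see \cite{Si} for its use with signed singular values in elasticity. The first implication in Theorem \ref{thm:all} is standard, compare \cite{IM}, and majorization was applied to hulls of sets of matrices in \cite{DT}.

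\section{Notation and definitions}

\subsection{Matrices}

We write $\GL$ for the set of real $n\times n$ matrices with positive determinant. Each $A\in\GL$ has the form $R\diag(\lambda_1,\dots,\lambda_n)S$ with rotations $R,S$. We use the operator norm $\|A\|=\lambda_1$, so that $H(A)=\|A\|\|A^{-1}\|$ and $H(AB)\le H(A)H(B)$. The minors of order $k$ form the matrix $\wedge^kA$, and $\|{\wedge^k}A\|=\lambda_1\cdots\lambda_k$. The vector consisting of the minors of all orders is denoted by $m(A)$. For $N\ge 1$, let $\mathcal C_N$ be the closed convex hull of
\[
\{m(A)\colon A\in\GL,\ H(A)\le N\}.
\]

For $u,u'\in\R^n$ we write $u\prec u'$ if the two vectors have the same sum of coordinates and, for each $k$, the $k$ largest coordinates of $u$ add up to at most the $k$ largest coordinates of $u'$. Up to a permutation, $u$ is then obtained from $u'$ in finitely many steps, each of which moves two coordinates toward each other and preserves their sum; see \cite[Chapter 2]{MOA}.

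\subsection{Quasiconformal mappings}

Quasiconformal mappings are taken to be sense-preserving, and $|E|$ is the Lebesgue measure of $E$. We use the following facts from \cite{Va}. A quasiconformal mapping is differentiable a.e. with $Df\in\GL$, and compositions obey the chain rule a.e. A sense-preserving embedding in $W^{1,n}_{\loc}$ with $H(Df)$ essentially bounded is quasiconformal. If $\sup_jH(f_j)<\infty$ and $f_j\to f$ locally uniformly, then $f$ is constant or quasiconformal.

In this last situation the $f_j$ are bounded in $W^{1,p}_{\loc}$ for some $p>n$ by Gehring's theorem \cite{Ge}. Consequently, see e.g. \cite{Ba},
\begin{equation}\label{eq:weak}
m(Df_j)\to m(Df)\quad\textrm{weakly in }L^{p/n}_{\loc}(\Om).
\end{equation}

\subsection{Laminates}

A segment $[A_0,A_1]$ of matrices is a \emph{rank-one segment} if $A_1-A_0$ has rank at most one. Every minor is affine on such a segment. The \emph{lamination hull} $U^{\mathrm{lc}}$ of a set $U$ of matrices is the smallest superset of $U$ that contains each rank-one segment whose endpoints it contains. Every element of $U^{\mathrm{lc}}$ lies in the lamination hull of a finite subset of $U$. Put
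\[
\mathcal K_N:=\{A\in\GL\colon H(A)<N\}
\quad\textrm{and}\quad
\Hl(A):=\inf\{N\colon A\in\mathcal K_N^{\mathrm{lc}}\},\quad A\in\GL .
\]
Clearly $1\le \Hl\le H$, and
\begin{equation}\label{eq:level convex}
\Hl(A)\le\max\{\Hl(A_0),\Hl(A_1)\}
\end{equation}
whenever $A$ lies on a rank-one segment $[A_0,A_1]\subset\GL$. Multiplication by $B\in\GL$, on either side, preserves rank-one segments and maps $\mathcal K_N$ into $\mathcal K_{NH(B)}$. Therefore
\begin{equation}\label{eq:multiplicative}
\max\{\Hl(AB),\Hl(BA)\}\le H(B)\Hl(A).
\end{equation}
In particular, $\Hl$ is continuous and depends only on the ratios of the singular values.

\section{Preliminary results}

All of our upper bounds will be derived from the following lemma.

\begin{lemma}\label{lem:minors}
Suppose $f$ is $M$-approximable. Then for a.e. $x\in\Om$ we have $m(Df(x))\in\mathcal C_N$ for all $N>M(x)$.
\end{lemma}
\begin{proof}
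It suffices to consider rational $N$. Let $\ell$ be an affine function that is nonnegative on $\mathcal C_N$, and let $E\subset\{M<N\}$ be measurable with compact closure in $\Om$. The measures of the sets $E_j:=E\cap\{H_{f_j}>N\}$ tend to zero. By \eqref{eq:weak} and H\"older's inequality,
\[
\int_E\ell(m(Df))\,dx=\lim_{j\to\infty}\int_{E\setminus E_j}\ell(m(Df_j))\,dx\ge0 .
\]
Hence $\ell(m(Df))\ge0$ a.e. in $\{M<N\}$. This proves the claim, since $\mathcal C_N$ is a countable intersection of closed half-spaces.
\end{proof}

To turn laminates into mappings we use the following special case of \cite[Theorem 3.1]{MS}.

\begin{theorem}\label{thm:MS}
Let $U\subset\R^{n\times n}$ be bounded and open, let $A\in U^{\mathrm{lc}}$, and let $Q$ be a closed cube. Then there is a Lipschitz mapping $u\colon Q\to\R^n$ such that $u(x)=Ax$ on $\partial Q$ and $Du\in U$ a.e.
\end{theorem}

\begin{lemma}\label{lem:approximation}
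Every quasiconformal mapping $f\colon\Om\to\R^n$ is $\Hl(Df)$-approximable. If $f$ is a $C^1$ diffeomorphism and $\Hl(Df)\le M$ for a constant $M$, then the $f_j$ can be chosen with $\limsup_jH(f_j)\le M$.
\end{lemma}
\begin{proof}
Let $0<\eps<1$ and $A\in\GL$, and put $N:=\Hl(A)+\eps$. Then $A\in U^{\mathrm{lc}}$ for some open set $U$ with compact closure in $\mathcal K_N$. Take $u$ from Theorem \ref{thm:MS} for the unit cube, and extend $g:=A^{-1}u$ by the identity. The mapping $g$ is Lipschitz, and $\det Dg\ge c_A$ a.e. for some $0<c_A\le 1$. Thus $g$ is quasiregular, hence open, discrete and sense-preserving \cite{Ri}. As it has degree one, it is a homeomorphism. By rescaling we get, for each cube $Q$, a Lipschitz homeomorphism $g_{A,Q}\colon Q\to Q$ that fixes $\partial Q$ and satisfies
\begin{equation}\label{eq:gQ}
H(A\,Dg_{A,Q})<\Hl(A)+\eps\quad\textrm{and}\quad \det Dg_{A,Q}\ge c_A\quad\textrm{a.e.}
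\end{equation}

Let $\Om_0$ be an open set with compact closure in $\Om$. Consider a point $x\in\Om_0$ at which $Df$ is approximately continuous, with $A:=Df(x)\in\GL$ and $H(A)\le H(f)$. For every sufficiently small cube $Q$ centered at $x$, the set
\[
E_Q:=\{y\in Q\colon H(Df(y)A^{-1})>1+\eps\}
\]
has measure at most $\eps c_A|Q|$. Writing $g=g_{A,Q}$, we then have $|E_Q\cup g^{-1}(E_Q)|\le2\eps|Q|$. At a.e. other point $y\in Q$, \eqref{eq:gQ} and \eqref{eq:multiplicative} give
\begin{equation}\label{eq:composition}
\begin{split}
H(D(f\circ g)(y))&\le H\big(Df(g(y))A^{-1}\big)\,H(A\,Dg(y))\le(1+\eps)(\Hl(A)+\eps)\\
&\le (1+\eps)\big((1+\eps)\Hl(Df(y))+\eps\big).
\end{split}
\end{equation}
Also $H(Dg)\le H(f)(H(f)+1)$ a.e. in $Q$. By Vitali's theorem, finitely many disjoint cubes of this kind, contained in $\Om_0$ and of diameter less than $\eps$, cover $\Om_0$ up to a set of measure $\eps$. Define $g$ as above on these cubes and as the identity elsewhere. Then $|g(y)-y|<\eps$ and $H(f\circ g)\le H(f)^2(H(f)+1)$, and \eqref{eq:composition} holds in $\Om_0$ outside a set of measure $2\eps|\Om_0|+\eps$. Letting $\Om_0$ exhaust $\Om$ and $\eps\to0$ fast enough, we get the first claim.

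If $f$ is a $C^1$ diffeomorphism, we instead divide all of $\Om$ into a locally finite family of cubes of diameter less than $\eps$, so small that every $E_Q$ is empty. The first line of \eqref{eq:composition} then gives $H(f\circ g)\le(1+\eps)(M+\eps)$.
\end{proof}

The next lemma supplies rank-one segments along which the singular values can be computed.

\begin{lemma}\label{lem:interlacing}
Let $A=\diag(b,\mu,a)$, where $b>a>0$ and $\mu>0$, and let
\[
q(z):=(z-b)(z+\mu)(z-a).
\]
Let $r$ be a quadratic polynomial with positive leading coefficient that has one root in $(-\mu,a)$ and one in $(a,b)$. Then there is a matrix $X$ of rank one such that for all $\tau\in\R$, the roots of $q-\tau r$ are real, their absolute values are the singular values of $A+\tau X$, and $\det(A+\tau X)=q(0)-\tau r(0)$.
\end{lemma}
\begin{proof}
Let $(z_1,z_2,z_3):=(b,-\mu,a)$. The numbers $r(z_i)$ and $q'(z_i)$ have the same sign, so we can choose $v\in\R^3$ with $v_i^2=r(z_i)/q'(z_i)>0$. The symmetric matrix $S_\tau:=\diag(z_1,z_2,z_3)+\tau v\otimes v$ has the characteristic polynomial
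\[
q(z)-\tau\sum_{i=1}^3v_i^2\frac{q(z)}{z-z_i}=q(z)-\tau r(z),
\]
by Lagrange interpolation. With $J:=\diag(1,-1,1)$ and $X:=Jv\otimes v$ we have $A+\tau X=JS_\tau$, and the claims follow.
\end{proof}

\section{Proofs in dimension three}

Throughout this section $n=3$. The quotient in \eqref{eq:kappa} vanishes at $s=1/\lambda_1$ and is positive exactly when $1/\lambda_1<s<1/\lambda_3$. So the maximum exists, and it is positive if $\lambda_1>\lambda_3$. It does not change when $A$ is multiplied by a positive number.

\begin{lemma}\label{lem:phi}
The function $\varphi$ is an increasing homeomorphism of $[1,\infty)$ onto $[0,\infty)$, and
\[
\kappa(\diag(M,1,1))=\kappa(\diag(M,M,1))=\varphi(M).
\]
Thus $\Hh(A)=H(A)$ whenever two singular values of $A$ coincide.
\end{lemma}
\begin{proof}
The maximum defining $\varphi$ can be taken over $s\in[0,1]$, so $\varphi$ is continuous. We have $\varphi(1)=0$. For $M>1$ the maximum is positive and is attained at some $s\in(0,1)$, and for such $s$ the quotient is strictly increasing in $M$. Taking $s=M^{-1/3}$ shows that $\varphi$ is unbounded. The formula for $\diag(M,1,1)$ is the definition of $\varphi$, and the substitution $s\mapsto1/(Ms)$ transforms the quotient for $\diag(M,M,1)$ into that for $\diag(M,1,1)$.
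\end{proof}

\begin{lemma}\label{lem:inequality}
If $A\in\GL$ and $H(A)\le N$, then
\[
\det(I+A)+\varphi(N)(1+\det A)\ge0 .
\]
\end{lemma}
\begin{proof}
After conjugating by a rotation, $A=R\diag(\lambda_1,\lambda_2,\lambda_3)$ with a rotation $R$. Since $\cof R=R$,
\[
\det(I+A)=1+\tr A+\tr\cof A+\det A
=1+\det A+\sum_{i=1}^3R_{ii}\Big(\lambda_i+\frac{\det A}{\lambda_i}\Big).
\]
If $R$ is represented by the unit quaternion $(w_0,w_1,w_2,w_3)$, then its diagonal is
\[
w_0^2(1,1,1)+w_1^2(1,-1,-1)+w_2^2(-1,1,-1)+w_3^2(-1,-1,1),
\]
compare \cite{Ho}. So it is enough to consider the four diagonal rotations. The case $R=I$ is obvious. In the other three cases we must show that
\[
(1-x)(1+y)(1-z)+\varphi(N)(1+xyz)\ge0,
\]
where $x,y,z$ are the singular values in some order. They lie in the interval $[s,Ns]$ with $s=\lambda_3$. The left-hand side is affine in each variable, so we may assume that $x,y,z\in\{s,Ns\}$. If $x=z$, both terms are nonnegative. Otherwise, by symmetry, $x=Ns$ and $z=s$. The inequality then says that the quotient in \eqref{eq:kappa}, for $\diag(N,1,1)$ or for $\diag(N,N,1)$, is at most $\varphi(N)$. This holds by Lemma \ref{lem:phi}.
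\end{proof}

\begin{lemma}\label{lem:segment}
Every $A\in\GL$ lies on a rank-one segment $[A_0,A_1]\subset\GL$ with
\[
H(A_0)=H(A_1)=\Hh(A).
\]
In particular, $\Hl\le\Hh$.
\end{lemma}
\begin{proof}
If two singular values coincide, take $A_0=A_1=A$. Otherwise we may assume that $A=\diag(\lambda_1,\lambda_2,\lambda_3)$ with $\lambda_1>\lambda_2>\lambda_3$, and after scaling, that the maximum in \eqref{eq:kappa} is attained at $s=1$. Put $\kappa:=\kappa(A)>0$, $d:=\det A$, and $q(z):=(z-\lambda_1)(z+\lambda_2)(z-\lambda_3)$. With $z=1/s$, \eqref{eq:kappa} becomes
\begin{equation}\label{eq:kappa polynomial}
\kappa(A)=\max_{z>0}\frac{-q(z)}{z^3+q(0)},\quad\textrm{where } q(0)=d.
\end{equation}
Thus the cubic $q(z)+\kappa(z^3+d)$ has a double root at $z=1$. Its leading coefficient is $1+\kappa$ and its constant term is $(1+\kappa)d$, so it equals $(1+\kappa)(z-1)^2(z+d)$. In other words $q=q_d$, where
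\[
q_t(z):=(1+\kappa)(z-1)^2(z+t)-\kappa(z^3+t),\quad t>0 .
\]
These monic cubics form part of a line, since
\[
q_t=q+(t-d)r\quad\textrm{with}\quad r(z):=(1+\kappa)(z-1)^2-\kappa .
\]
The roots $z_\pm=1\pm\sqrt{\kappa/(1+\kappa)}$ of $r$ satisfy $0<z_-<1<z_+$. We have $q_t(0)=t>0$ and $q_t(z_\pm)=\kappa z_\pm(1-z_\pm^2)$, so $q_t(z_-)>0>q_t(z_+)$. Therefore the roots $-\mu(t),a(t),b(t)$ of $q_t$ are real, depend continuously on $t$, and can be labeled so that
\[
-\mu(t)<0<z_-<a(t)<z_+<b(t).
\]
In particular, Lemma \ref{lem:interlacing} applies to $q$ and $r$. Let $X$ be the matrix that it provides.

At $t=d$ we have $a<\mu<b$. Since $\mu ab=t$ and $a,b>z_-$, we have $\mu<a$ for small $t$. Since $a+b-\mu=(1+\kappa)(2-t)$, we have $\mu>b$ for $t\ge2$. So there are $0<t_0<d<t_1$ with $\mu(t_0)=a(t_0)$ and $\mu(t_1)=b(t_1)$. Define
\[
A_i:=A+(d-t_i)X,\quad i=0,1.
\]
Then $A\in[A_0,A_1]$ and $\det A_i=t_i>0$. The singular values of $A_0$ are $b(t_0),a(t_0),a(t_0)$, and those of $A_1$ are $b(t_1),b(t_1),a(t_1)$. Hence formula \eqref{eq:kappa polynomial} holds for $A_i$ with the polynomial $q_{t_i}$, and
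\[
\kappa(A_i)=\max_{z>0}\Big(\kappa-(1+\kappa)\frac{(z-1)^2(z+t_i)}{z^3+t_i}\Big)=\kappa .
\]
By Lemma \ref{lem:phi} we get $H(A_i)=\Hh(A_i)=\Hh(A)$. The last claim follows from \eqref{eq:level convex}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:three}]
We treat the two implications first, and then the smooth approximation.

\medskip
\textbf{Necessity.} Suppose $f$ is $M$-approximable. Take a point $x$ as in Lemma \ref{lem:minors} with $B:=Df(x)\in\GL$, and let $N>M(x)$. Write $B=R\diag(\lambda_1,\lambda_2,\lambda_3)S$ with rotations $R,S$. For $s>0$, let $C:=sS^T\diag(-1,1,-1)R^T$, which is a positive multiple of a rotation. The expression
\[
\det(I+CA)+\varphi(N)(1+\det(CA))
\]
is an affine function of $m(A)$. By Lemma \ref{lem:inequality} it is nonnegative when $A\in\GL$ and $H(A)\le N$. As $m(B)\in\mathcal C_N$, it is also nonnegative for $A=B$, that is,
\[
(1-s\lambda_1)(1+s\lambda_2)(1-s\lambda_3)+\varphi(N)(1+s^3\lambda_1\lambda_2\lambda_3)\ge0 .
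\]
Since $s$ was arbitrary, $\kappa(B)\le\varphi(N)$. Letting $N\to M(x)$, we get $\Hh(B)\le M(x)$.

\medskip
\textbf{Sufficiency.} Since $\Hl\le\Hh$, this follows from Lemma \ref{lem:approximation}, and so does the claim for $C^1$ diffeomorphisms.

\medskip
\textbf{Smooth approximation.} Let $A\in\GL$ and $N>\Hh(A)$. It suffices to show that $A$ is a uniform limit of $C^\infty$ diffeomorphisms of $\R^3$ whose distortion is less than $N$ at every point. We use a corrugation as in \cite{Gr}. By Lemma \ref{lem:segment}, there is a unit vector $\nu$ such that $0$ lies in the convex hull of the open set
\[
W:=\{y\in\R^3\colon A+y\otimes\nu\in\mathcal K_N\}.
\]
We claim that $W$ is connected. After rotations, $\nu=e_3$ and the matrices $A+y\otimes\nu$ with positive determinant are
\[
B(w,t)=\begin{pmatrix}P&w\\0&t\end{pmatrix},\quad w\in\R^2,\ t>0,
\]
with a fixed $2\times2$ matrix $P$. For fixed $t$, both $B$ and $B^{-1}$ are affine in $w$, and $B(\pm w,t)$ have the same singular values. Thus $\|B\|$ and $\|B^{-1}\|$ are even convex functions of $w$, and $H(B(\sigma w,t))\le H(B(w,t))$ for $0\le\sigma\le1$. Moreover, the set of $t$ with $H(B(0,t))<N$ is an interval. This proves the claim.

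Choose a smooth loop $\gamma\colon\R/\mathbb Z\to W$ through finitely many points whose convex hull contains $0$ in its interior. Averaging $\gamma$ against smooth positive densities concentrated near these points, and taking a convex combination, we find a smooth positive density for which the average is $0$. After a reparametrization, $\int_0^1\gamma\,dt=0$. Now
\[
f_j(x):=Ax+\frac1j\int_0^{j\langle x,\nu\rangle}\gamma(t)\,dt
\]
converges to $A$ uniformly, and $Df_j(x)=A+\gamma(j\langle x,\nu\rangle)\otimes\nu\in\mathcal K_N$ for all $x$. Each $f_j$ is a proper local diffeomorphism of $\R^3$, and so a diffeomorphism.
\end{proof}

\begin{proof}[Proof of \eqref{eq:exact}]
Let $A\in\GL$ and $h:=\sqrt{H(A)}$. The choice $s=(\lambda_1\lambda_3)^{-1/2}$ in \eqref{eq:kappa} gives
\[
\kappa(A)\ge h+h^{-1}-2 .
\]
Together with Theorem \ref{thm:three}, this proves the inequality ``$\le$'' in \eqref{eq:exact}.

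Conversely, choose $h\ge1$ with $h+h^{-1}-2=\varphi(M)$, and let $A:=\diag(h,1,h^{-1})$. The quotient in \eqref{eq:kappa} now equals
\[
\frac{h+h^{-1}-u}{u-1},\quad\textrm{where }u=s+s^{-1}\ge2 .
\]
It is largest at $u=2$, so $\Hh(A)=M$. By Lemma \ref{lem:segment}, there are $y,\nu\in\R^3$ and $\tau_0>0>\tau_1$ such that $A_i=A+\tau_i\,y\otimes\nu\in\GL$ and $H(A_i)=M$. Let $\psi$ be a periodic piecewise linear function with slopes $\tau_0$ and $\tau_1$. The mappings
\[
f_j(x):=Ax+j^{-1}\psi(j\langle x,\nu\rangle)\,y
\]
are bi-Lipschitz homeomorphisms with $H(f_j)=M$, and they converge uniformly to $A$. Hence $H^*(3,M)\ge H(A)=h^2$.
\end{proof}

\section{Proofs in all dimensions}

Now $n\ge3$ is arbitrary. We will split three singular values at a time and leave the others fixed. This is possible because a rank-one segment of $3\times3$ blocks gives a rank-one segment of block diagonal $n\times n$ matrices.

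\begin{lemma}\label{lem:splitting}
Let $\theta,p,\eps\in(0,1)$. There is $L>1$ such that if $T,B,s,t>0$ and
\begin{equation}\label{eq:gaps}
\min\{1/s,\ s/B,\ t,\ T/t\}\ge L,
\end{equation}
then $\diag(T,1,B)$ lies on a rank-one segment of matrices with positive determinant whose endpoints have the singular values $T',s,B'$ and $T'',t,B''$, in some order. Up to factors in $[1-\eps,1+\eps]$, these are given by
\[
T'=\frac T\theta,\quad B'=\frac{pB}{s},\qquad T''=\frac{T}{(1-\theta)t},\quad B''=(1-p)B .
\]
\end{lemma}
\begin{proof}
The symbols $\sim$ and $o(1)$ refer to $L\to\infty$. Put
\[
q(z):=(z-T)(z+1)(z-B),\quad r(z):=(z-\alpha)(z-\beta),\quad
\alpha:=\Big(1-\frac p\theta\Big)B,\quad\beta:=\frac{\theta}{1-\theta}.
\]
For large $L$ we have $-1<\alpha<B<\beta<T$, so Lemma \ref{lem:interlacing} applies. For $w\in\{s,t\}$, let
\[
\tau_w:=\frac{q(-w)}{r(-w)}=\frac{(T+w)(1-w)(w+B)}{(w+\alpha)(w+\beta)} .
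\]
Then $-w$ is a root of $q-\tau_wr$. The sum and the product of the other two roots are
\[
\Sigma_w=T-1+B+\tau_w+w\quad\textrm{and}\quad \Pi_w=\frac{TB-\tau_w\alpha\beta}{w}.
\]
For $w=s$ we have $\tau_s\sim T/\beta>0$, whence
\[
\Sigma_s\sim\frac T\theta\quad\textrm{and}\quad\Pi_s\sim\frac{T(B-\alpha)}{s}=\frac{pTB}{\theta s}.
\]
For $w=t$ we have $\tau_t=-(T+t)\big(1-(1+\beta+o(1))/t\big)<0$, whence
\[
\Sigma_t\sim\frac{T}{(1-\theta)t}\quad\textrm{and}\quad
\Pi_t\sim\frac{T(B+\alpha\beta)}{t}=\frac{(1-p)TB}{(1-\theta)t}.
\]
In both cases $\Sigma_w,\Pi_w>0$ and $\Pi_w/\Sigma_w^2\to0$. So the two roots are positive, and they are asymptotic to $\Sigma_w$ and $\Pi_w/\Sigma_w$. The matrices $\diag(T,1,B)+\tau_wX$ have the determinants $w\Pi_w>0$, and they are the required endpoints.
\end{proof}

For $u\in\R^n$, define $F(u):=\log\Hl(\diag(e^{u_1},\dots,e^{u_n}))$. This function is symmetric in the coordinates and does not change when the same number is added to all of them. By \eqref{eq:multiplicative},
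\begin{equation}\label{eq:F Lipschitz}
|F(u)-F(u')|\le2\max_i|u_i-u_i'| .
\end{equation}

\begin{lemma}\label{lem:F}
If $u\prec u'$, then $F(u)\le F(u')$. Moreover, there is an absolute constant $C$ such that for all $u\in\R^n$, $\delta\ge0$ and distinct indices $i,j,k$,
\begin{equation}\label{eq:move}
F(u)\le C+\max\{F(u-\delta e_i+\delta e_j),\,F(u-\delta e_j+\delta e_k)\}.
\end{equation}
\end{lemma}
\begin{proof}
The matrix $\diag(a,b)$ is the midpoint of the rank-one segment with endpoints $\left(\begin{smallmatrix}a&\pm\tau\\0&b\end{smallmatrix}\right)$. These two matrices have the same singular values. Their product is $ab$, and as $\tau$ varies, their ratio takes every value in $[\max\{a/b,b/a\},\infty)$. By \eqref{eq:level convex}, moving two coordinates apart while preserving their sum does not decrease $F$. This gives the first claim, and also \eqref{eq:move} when $u_i\le u_j$ or $u_j\le u_k$.

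Suppose $u_i>u_j>u_k$; we may assume that $u_j=0$. Let $u^{ij}$ be obtained from $u$ by replacing $u_i$ and $u_j$ with their mean, and define $u^{jk}$ in the same way. Since $u^{ij}\prec u-\delta e_i+\delta e_j$ and $u^{jk}\prec u-\delta e_j+\delta e_k$, it suffices to show that
\[
F(u)\le C+\max\{F(u^{ij}),F(u^{jk})\}.
\]
Take $L$ from Lemma \ref{lem:splitting} with $\theta=p=\eps=1/2$, and put $T:=e^{u_i}$ and $B:=e^{u_k}$. If $T<L^2$ or $B>L^{-2}$, the inequality follows from \eqref{eq:F Lipschitz}. Otherwise \eqref{eq:gaps} holds with $s=\sqrt B$ and $t=\sqrt T$. The singular values of the endpoints are then within a factor $4$ of $(T,\sqrt B,\sqrt B)$ and $(\sqrt T,\sqrt T,B)$, and we conclude by \eqref{eq:level convex} and \eqref{eq:F Lipschitz}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
For $A\in\GL$ we have
\begin{equation}\label{eq:exterior}
\prod_{i\le k<l}\frac{\lambda_i}{\lambda_l}=\frac{\|{\wedge^k}A\|^n}{(\det A)^k}.
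\end{equation}
Thus $H(A)\le N$ implies $\det A\ge0$ and $\|{\wedge^k}A\|\le N^{k(n-k)/n}(\det A)^{k/n}$, which is a closed convex condition on $m(A)$. By Lemma \ref{lem:minors}, an $M$-approximable mapping satisfies $G(Df)\le M$ a.e.

For the converse, by Lemma \ref{lem:approximation} it is enough to prove that $\Hl\le C_nG$. Let $A\in\GL$ with $\det A=1$, and put $\delta:=n^{-1}\log G(A)$. View a set $\Gamma$ of pairs $(i,l)$, $1\le i<l\le n$, as a directed graph, and let
\[
u(\Gamma):=\delta\sum_{(i,l)\in\Gamma}(e_i-e_l).
\]
We claim that
\begin{equation}\label{eq:graph}
F(u(\Gamma))\le n\delta+C\,\#\Gamma .
\end{equation}
Suppose first that no vertex has both an incoming and an outgoing edge, and let $k$ be the number of vertices with an outgoing edge. The coordinates of $u(\Gamma)$ at these vertices lie in $[0,(n-k)\delta]$, and the others lie in $[-k\delta,0]$. Since $\Hl\le H$, we get $F(u(\Gamma))\le n\delta$. In the remaining case $\Gamma$ contains two edges $(i,j)$ and $(j,k)$. The two vectors on the right-hand side of \eqref{eq:move} are then obtained by deleting one of these edges. So \eqref{eq:graph} follows by induction on $\#\Gamma$.

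Now let $\Gamma$ consist of all pairs. Then $u(\Gamma)_i=(n+1-2i)\delta$, and the sum of the first $k$ coordinates is $k(n-k)\delta$. By \eqref{eq:exterior} we have $(\log\lambda_1,\dots,\log\lambda_n)\prec u(\Gamma)$. Lemma \ref{lem:F} and \eqref{eq:graph} yield
\[
\log\Hl(A)\le\log G(A)+Cn(n-1)/2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of \eqref{eq:asymptotic}]
Let
\[
\gamma_n:=\frac{(n-1)^{1-1/n}}{n}=\max_{\sigma>0}\frac{\sigma}{1+\sigma^n}=\max_{\sigma>0}\frac{\sigma^{n-1}}{1+\sigma^n}.
\]
We need to show that $H^*(n,M)/M^{2-2/n}\to\gamma_n^2$.

\medskip
\textbf{The upper bound.} Let $A\in\GL$ with $H(A)\le N$. Put $\sigma:=(\det A)^{1/n}$, $a:=\lambda_1/\sigma$, and $b:=\sigma/\lambda_n$. Then $a,b\le N^{1-1/n}$ and $ab\le N$, so that $a+b\le N^{1-1/n}+N^{1/n}$. Since $\|A\|=a\sigma$ and $\|{\wedge^{n-1}}A\|=b\sigma^{n-1}$, for all $s>0$ we have
\[
s\|A\|+s^{n-1}\|{\wedge^{n-1}}A\|\le\gamma_n(N^{1-1/n}+N^{1/n})(1+s^n\det A).
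\]
This is a closed convex condition on $m(A)$. By Lemma \ref{lem:minors}, if $f$ is $M$-approximable for a constant $M$, it holds for $A=Df(x)$ and $N=M$ at a.e. $x$. For $s=(\lambda_1\lambda_n)^{-1/2}$ the left-hand side equals $\sqrt{H(A)}\,(1+s^n\det A)$. Therefore
\[
H^*(n,M)\le\gamma_n^2\,(M^{1-1/n}+M^{1/n})^2 .
\]

\medskip
\textbf{The lower bound.} For large $\rho$, let
\[
h:=\rho^{n-1},\quad A_\rho: =\diag(h,1,\dots,1,h^{-1}),\quad t_0:=n^{1/(n-1)}\rho,\quad s_0:=1/t_0,
\]
so that $t_0^{n-1}=nh$. Fix $0<\eta<1$. Below, $\sim$ denotes asymptotic equality as $\rho\to\infty$, and $\asymp$ denotes comparability with constants that depend only on $n$ and $\eta$.

We split $A_\rho$ in $n-2$ rounds, keeping track of two distinguished singular values $T$ and $B$, which are initially $h$ and $h^{-1}$. In each round we apply Lemma \ref{lem:splitting} to $T$, $B$ and one of the unused entries $1$. We say that we go \emph{down} when we pass to the endpoint with $T',s,B'$, and \emph{up} when we pass to the other one. The parameters are as follows:
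\begin{itemize}
\item in the first round, $\theta=1-1/n$, $p=1/n$, $s=s_0$, $t=t_0$;
\item in all later rounds, if we first went down, $\theta=p=1-\eta$, $s=s_0$, $t=\rho^{1+1/n}$;
\item in all later rounds, if we first went up, $\theta=p=\eta$, $s=\rho^{-1-1/n}$, $t=t_0$.
\end{itemize}
In the first round, the minimum in \eqref{eq:gaps} tends to infinity with $\rho$.

Suppose that we first went down. After going down $d\ge1$ times and up $e$ times, we have
\[
T\asymp\rho^{\,n-1-e(1+1/n)}\quad\textrm{and}\quad B\asymp\rho^{-(n-1)+d}.
\]
As long as $d+e\le n-3$, both $T/t$ and $s/B$ are at least a constant times $\rho$. So the minimum in \eqref{eq:gaps} again tends to infinity, and the next round can be carried out. At the end $d+e=n-2$, and
\[
T\asymp\rho^{\,d+1-e/n}\quad\textrm{and}\quad B\asymp\rho^{-e-1}.
\]
If $e\ge1$, the other singular values $s_0$ and $\rho^{1+1/n}$ lie between $B$ and $T$ for large $\rho$, because $d+1-e/n\ge1+3/n$. The final matrix then has distortion $T/B\asymp\rho^{n-e/n}=o(\rho^n)$. If $e=0$, the other singular values all equal $s_0$, and
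\[
T\sim\frac{nh}{(n-1)(1-\eta)^{n-3}},\qquad
B\sim\frac{(1-\eta)^{n-3}}{nhs_0^{n-2}}=(1-\eta)^{n-3}s_0 .
\]
So the distortion of the final matrix is asymptotic to
\begin{equation}\label{eq:leaf}
\frac{n}{n-1}\,\frac{ht_0}{(1-\eta)^{2(n-3)}}=\frac{\gamma_n^{-n/(n-1)}\rho^n}{(1-\eta)^{2(n-3)}}.
\end{equation}

If we first went up, then $T\asymp\rho^{n-1-e}$ and $B\asymp\rho^{-(n-1)+d(1+1/n)}$, and the same argument applies with the roles of $T$ and $1/B$ exchanged. The final distortion is $o(\rho^n)$ unless $d=0$. In that case the other singular values all equal $t_0$, and
\[
T\sim\frac{t_0}{(1-\eta)^{n-3}},\qquad B\sim\frac{(n-1)(1-\eta)^{n-3}}{nh},
\]
which again gives \eqref{eq:leaf}.

Applying \eqref{eq:level convex} in each round and letting $\eta\to0$, we obtain
\[
\limsup_{\rho\to\infty}\frac{\Hl(A_\rho)}{\rho^n}\le\gamma_n^{-n/(n-1)}.
\]
Given $c>\gamma_n^{-n/(n-1)}$ and a large $M$, choose $\rho$ with $c\rho^n=M$. Then $\Hl(A_\rho)<M$, and by Lemma \ref{lem:approximation}, $A_\rho$ is a locally uniform limit of quasiconformal mappings with $H(f_j)\le M$. Hence
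\[
H^*(n,M)\ge H(A_\rho)=\rho^{2(n-1)}=(M/c)^{2-2/n}.
\]
Letting $M\to\infty$ and then $c\to\gamma_n^{-n/(n-1)}$ proves \eqref{eq:asymptotic}, and completes the proof of Theorem \ref{thm:bound}.
\end{proof}

\end{document}
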